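# The price of an unknown first stage: minimax rates and honest confidence bands for nonparametric instrumental variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical minimax lower bounds for nonparametric instrumental variable regression treat the first stage as known. We determine the minimax rates when it is unknown, up to constants, for $L^2$ loss, sup-norm loss and every linear functional. The rates have a phase transition. Above an explicit threshold of first-stage smoothness the classical rates are attainable, and below it no estimator attains them. We also construct a kernel confidence band that is valid in finite samples with no assumption on identification or instrument strength. Its width attains the sup-norm minimax rate without knowledge of the ill-posedness or the first-stage smoothness.

## 1. Introduction

Consider the model
$$Y=h_0(X)+\varepsilon,\qquad E[\varepsilon\mid Z]=0,\qquad |\varepsilon|\le\sigma. \tag{1}$$
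Recovering $h_0$ requires inverting the *first stage* $Th=E[h(X)\mid Z=\cdot\,]$, which must itself be estimated. Let $s$ be the smoothness of $h_0$, $a$ the degree of ill-posedness, and $t$ the smoothness of the first stage. Each is divided by the relevant dimension; Section 2 gives the definitions.

### Best previous results

*Rates.* Hall and Horowitz [14] and Chen and Reiss [10] obtained the $L^2$ rate $n^{-s/(2s+2a+1)}$. Chen and Christensen [8] obtained the sup-norm rate $(\log n/n)^{s/(2s+2a+1)}$, and Breunig and Johannes [6] treated linear functionals. These lower bounds hold $T$ fixed. The matching upper bounds impose conditions under which estimating $T$ costs nothing.

Kim et al. [15] attain the classical $L^2$ rate, up to logarithms, with neural features and comparable sample sizes in the two stages. They require the maximal first-stage smoothness $t=s+a$. The kernel results of Meunier et al. [17] and Baquet and Van Bever [4] require a first-stage sample of size $m\gg n$. The former ask whether $m\asymp n$ requires learned features, and the latter ask for lower bounds that depend on both sample sizes. Other upper bounds involving first-stage complexity appear in [11, 25]. We know of no matching minimax lower bound that involves it.

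*Bands.* The bands of [3, 8, 9] have large-sample coverage under conditions on $T$. Lob, Singh and Vijaykumar [16] gave the first band for kernel instrumental variable regression. Their strong-instrument assumption requires the effective dimension to be of the same order as in ordinary regression. For Sobolev kernels this excludes every $a>0$. Smucler, Robins and Rotnitzky [23] show that Wald intervals and score inversion fail to be uniformly valid when instruments can be arbitrarily weak.

### What is new

1. **Minimax rates with unknown $T$** (Theorem 1). The bounds match up to constants for all $m\ge n$ and all $(a,t)$ for which the model is nonempty. With one sample, the classical $L^2$ rate is attainable if and only if $t\ge(s+a)/(2s+1)$, and fixed features suffice.
2. **A finite-sample band for arbitrary instruments** (Theorem 2). It allows any bounded kernel and any joint law of $(X,Z)$. Its width at each point is bounded by the modulus of continuity at that point.
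3. **Adaptation** (Theorem 3). One band is honest for all instruments and has rate-optimal width for all $(a,t)$ simultaneously.

Several ingredients have precedents. Moduli of continuity and bias-aware intervals are from Donoho [12] and Armstrong and Kolesár [2]. Our observable bias bound parallels the dual bound of Feng et al. [13] in off-policy evaluation. We use split-sample instruments [1] and averaged stochastic approximation [20], with an energy argument familiar from temporal-difference learning [5]. The phase transition is a nonparametric counterpart of the $\sqrt K$ threshold for $K$ weak instruments in linear models [7, 18]. The lower bound uses random-sign mixtures, as in Robins et al. [21].

## 2. Results

We observe three independent i.i.d. samples from one law: two samples of $m$ pairs $(X,Z)$, and one of $n$ triples $(X,Y,Z)$, where $m\ge n$. A single sample of triples corresponds to $m=n$, after splitting it in three.

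### 2.1 Minimax rates

Let $X\in[0,1]^{d_x}$ and $Z\in[0,1]^{d_z}$. Let $(e_j)$ and $(f_j)$ be orthonormal bases of periodized, compactly supported, Lipschitz tensor wavelets on these cubes. They are ordered by level, and $e_1=f_1=1$ count as levels of their own. We use the following standard facts about a level of size $\asymp J$:

- its indices satisfy $j\asymp J$;
- $\|e_j\|_\infty\asymp\sqrt J$, and $\sum_j|e_j(x)|\lesssim\sqrt J$ when summed over the level;
- a fixed fraction of its elements have disjoint supports, each of measure $\lesssim1/J$.

Write $h_j=\int he_j$ and $\|h\|_r^2=\sum_j j^{2r}h_j^2$, and likewise for functions of $z$. For sufficiently regular wavelets this is the periodic Sobolev norm of order $r$ times the dimension. In particular, $\|\cdot\|_0$ is the $L^2$ norm.

Fix $s>1/2$. Let $F$ be a convex symmetric class such that:

- **(F1)** $\sum_{j\ge J}h_j^2\le C_FJ^{-2s}$ for all $h\in F$ and $J\ge1$.
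- **(F2)** $F$ contains every function whose coefficients lie in one level and satisfy $|h_j|\le c_Fj^{-s-1/2}$.

Examples are the Hölder ball $F_\infty=\{h:|h_j|\le j^{-s-1/2}\ \forall j\}$ and the Sobolev ball $F_2=\{h:\|h\|_s\le1\}$.

Let $\mathcal P$ be the set of models (1) with $h_0\in F$ and $\sigma=R$ such that:

- **(D1)** The density of $(X,Z)$ is at most $R$, and both marginal densities are at least $1/R$.
- **(D2)** $R^{-1}\|h\|_{-a}\le\|Th\|_0\le R\|h\|_{-a}$ for all $h$.
- **(D3)** $\|Th\|_t\le R\|h\|_s$ for all $h$.

Here $R$ is a sufficiently large constant. Condition (D2) is the link condition of [10]. Condition (D3) is the Sobolev form of the first-stage conditions in [15, 16].

We assume $a>1/2$ and $0<t\le s+a$. For $a\le1/2$ or $t>s+a$ the class is empty. Indeed, (D1) makes $T$ Hilbert–Schmidt, which forces $a>1/2$. Also, some nonzero $h\in\operatorname{span}(e_1,\dots,e_J)$ has $Th\perp f_1,\dots,f_{J-1}$, and then (D2) and (D3) give $J^t\lesssim J^{s+a}$.

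For a given loss, the *minimax error* is the infimum of those $\delta$ for which some estimator has $\sup_{P\in\mathcal P}P(\text{loss}>\delta)\le1/4$. Put
$$\beta=\frac{s+a}{t},\qquad \lambda_{n,m}=\frac1n+(mn)^{-\frac{2s+2a}{2s+4a+\beta}}.$$

**Theorem 1.** The following hold for all large $n$ and all $m\ge n$, with constants independent of $n$, $m$ and $\ell$.

(a) The minimax error in $L^2$ is of order
$$n^{-\frac{s}{2s+2a+1}}+(mn)^{-\frac{s}{2s+4a+1+\beta}}.$$

(b) For every linear functional $\ell$ that is bounded on $F$, the minimax error for $\ell(h_0)$ is of order
$$\sup\{\ell(h):h\in F,\ \|h\|_{-a}^2\le\lambda_{n,m}\}.$$

(c) With $\tilde\lambda=\lambda_{n/\log n,\,m}$, the minimax error in sup norm is of order
$$\tilde\lambda^{\frac{s}{2s+2a+1}}\ \text{ for }F_\infty,\qquad \tilde\lambda^{\frac{2s-1}{4s+4a}}\ \text{ for }F_2.$$

Take $m=n$. The classical $L^2$ rate then holds exactly when $\beta\le2s+1$. By (b), not knowing $T$ replaces $n$ by the effective sample size $1/\lambda_{n,n}$, for all functionals at once. If $\beta>2s$, no nonzero linear functional is uniformly estimable at rate $n^{-1/2}$. This includes $\int h_0$, although that functional satisfies the range condition of Severini and Tripathi [22] uniformly over $\mathcal P$.

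For example, let $X$ be scalar, let $s=a=1$, and let the first stage have two derivatives in $d_z$ instruments. Then $\beta=d_z$. The $L^2$ rate is $n^{-1/5}$ for $d_z\le3$ and $n^{-2/(7+d_z)}$ otherwise. The rate for $\int h_0$ is $n^{-1/2}$ for $d_z\le2$ and $n^{-4/(6+d_z)}$ otherwise.

### 2.2 The confidence band

Now let $X$ and $Z$ take values in arbitrary spaces. Let $H$ be a separable reproducing kernel Hilbert space with norm $\|\cdot\|$ and feature map $\psi$. Assume $\|\psi(x)\|\le\kappa$ for some $\kappa\ge1$, and scale the kernel so that $\|h_0\|\le1$.

Fix $\alpha\in(0,1/10]$ and a finite set $\mathcal L\subset H$ of functionals $\ell(h)=\langle\ell,h\rangle$. For a band, take $\ell=\psi(x)$ on a net, and extend using $|h_0(x)-h_0(x')|\le\|\psi(x)-\psi(x')\|$.

Fix also a finite list $\mathcal G$ of pairs $(b,\lambda)$. Here $0<\lambda\le1$, and $b(z)$ is a bounded vector of instrument features in a separable Hilbert space with norm $|\cdot|$. Set
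$$L=\lceil2\log(2|\mathcal L||\mathcal G|/\alpha)\rceil,\qquad m'=\lfloor m/L\rfloor .$$
If $L>n$, report the whole line. Otherwise do the following for each $\ell$ and each $(b,\lambda)$.

1. On the first sample, form $\hat Ah=m^{-1}\sum_i b(Z_i)h(X_i)$.
2. Split the second sample into $L$ blocks of size $m'$. On each block, start at $g_0=0$ and compute
$$g_i=g_{i-1}+\frac1{m'\lambda}\Big\{\ell-\lambda g_{i-1}-\langle\hat Ag_{i-1},b(Z_i)\rangle\psi(X_i)\Big\},\qquad\theta=\frac1{m'}\sum_{i=1}^{m'}\hat Ag_{i-1}. \tag{2}$$
3. Let $q(z)$ be $\langle\theta,b(z)\rangle$ clipped at $\pm|\theta|\sqrt{n/L}$. With $E_n$ the average over the third sample, form the interval
$$E_n[q(Z)Y]\ \pm\ \Big\{\big\|E_n[q(Z)\psi(X)]-\ell\big\|+\sigma\sqrt{2L\,E_n[q(Z)^2]/n}\Big\}. \tag{3}$$

Let $\mathcal C_\ell$ be the intersection of these intervals over all blocks and all of $\mathcal G$.

The widths are described by the set of perturbations that the instrument barely detects,
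$$B_\lambda=\{h\in H:\|h\|\le1,\ E[(Th)(Z)^2]\le\lambda\}.$$
Define
$$\omega_\ell(\lambda)=\sup_{B_\lambda}\ell(h),\qquad r^2=\lambda\vee\sup_{B_\lambda}E[h(X)^2],\qquad r_\infty=\sup_{B_\lambda}\|h\|_\infty.$$
Viewing $T$ as a map $H\to L^2(P_Z)$, let $\mathcal N=\operatorname{tr}\,T^*T(T^*T+\lambda)^{-1}$. Let $M\in[1,\infty]$ be the least constant with $P_{XZ}\le M\,P_X\otimes P_Z$. Write $Ah=E[b(Z)h(X)]$.

**Theorem 2.**

(i) *Coverage.* In every model (1) with $\|h_0\|\le1$, and for every $n$,
$$P\big(\ell(h_0)\in\mathcal C_\ell\text{ for all }\ell\in\mathcal L\big)\ge1-\alpha.$$

(ii) *Width.* Suppose that some $(b,\lambda)\in\mathcal G$ satisfies, for some $K,C_0\ge1$,
$$\sup_z|b(z)|^2\le K,\qquad E\langle\theta,b(Z)\rangle^2\le|\theta|^2\ \text{ for all }\theta, \tag{4}$$
$$E[(Th)(Z)^2]\le C_0\big(|Ah|^2+\lambda\|h\|^2\big)\ \text{ for all }h\in H, \tag{5}$$
$$\lambda\ge C\,(L+\log2K)\Big(\frac1n+r\sqrt{\frac K{mn}}+\frac\Gamma m\Big),\qquad\Gamma=\min\{Kr^2,\ \mathcal Nr_\infty^2,\ M\mathcal Nr^2\}. \tag{6}$$
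Then with probability at least $1-\alpha$, every $\mathcal C_\ell$ has length at most $C'\omega_\ell(\lambda)$. The constants $C,C'$ depend only on $\kappa,\sigma,C_0$.

(iii) *Lower bound for every design.* Fix any law of $(X,Z)$, and any interval for $\ell(h_0)$ with coverage $1-\alpha$ over all models in (i) that have this law. When $h_0=0$ and $Y$ is uniform on $\{\pm\sigma/2\}$, independently of $(X,Z)$, its length is at least $c\,\omega_\ell(1/n)$ with probability at least $1/2$. Here $c>0$ depends only on $\kappa,\sigma$.

Condition (4) normalizes the features, and (5) says that they approximate the first stage. Neither requires $T$ to be injective or bounded below.

Note that $\omega_\ell(u\lambda)\le\sqrt u\,\omega_\ell(\lambda)$ for $u\ge1$. Suppose (4), (5) and $Kr^2\lesssim m/n$ hold with $\lambda$ a large multiple of $(L+\log2K)/n$. Then the band is within a factor of order $\sqrt{L+\log2K}$ of the bound in (iii) at every point, even though (iii) allows the law of $(X,Z)$ to be known.

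**Theorem 3.** In the setting of Section 2.1, let $F$ be $F_\infty$ or $F_2$, and suppose $\log m\lesssim\log n$. There is a band, not depending on $(a,t)$, with the following properties.

- It covers $h_0$ on all of $[0,1]^{d_x}$ with probability at least $1-\alpha$, for every $n$ and every model (1) with $h_0\in F$ and $\sigma=R$. Conditions (D1)–(D3) are not needed for this.
- For each $(a,t)$, its maximal width is at most a constant times the rate in Theorem 1(c), with probability tending to one uniformly over $\mathcal P$.

The midpoint of a band is an estimator, so Theorem 1(c) shows that this width is optimal.

## 3. Analysis of the procedure

Fix $(b,\lambda)$ satisfying (4). Then $|Ah|^2\le E[(Th)(Z)^2]\le\kappa^2\|h\|^2$. Define
$$\|h\|_A^2=|Ah|^2+\lambda\|h\|^2,\qquad\|\ell\|_*=\sup\{\ell(h):\|h\|_A\le1\}.$$
For $\Lambda\ge1$, let $\mathcal E(\Lambda)$ be the event, determined by the first sample, that for all $g\in H$,
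$$|\langle Ag,(\hat A-A)g\rangle|\le\tfrac12\|g\|_A^2,\qquad|\hat Ag|^2\le\Lambda\|g\|_A^2 .$$
When $\Lambda$ is large, this event allows the error in $\hat Ag$ to far exceed the signal $Ag$. This is what lets the method work when the first stage cannot be estimated accurately.

We use the intrinsic-dimension Bernstein inequality ([24, Theorem 7.3.1]; see [19] for Hilbert spaces) in the following form.

**Bernstein's inequality.** Let $S_1,\dots,S_m$ be i.i.d. Hilbert–Schmidt operators with $\|S_1\|\le U$, $\|ES_1S_1^*\|\vee\|ES_1^*S_1\|\le V$, and $E\|S_1\|_{HS}^2\le KV$, where $K\ge1$. For $y\ge1$ and $y'=y+\log2K$, with probability at least $1-e^{-y}$,
$$\Big\|\frac1m\sum_iS_i-ES_1\Big\|\lesssim\sqrt{\frac{y'V}m}+\frac{y'U}m .$$
Scalars and Hilbert-space vectors are the case $K=1$.

### 3.1 Learning the instrument

**Lemma 1.** Suppose $\mathcal E(\Lambda)$ holds and $m'\lambda\ge16\kappa^2\Lambda$. Conditionally on the first sample, the output $\theta$ of (2) satisfies
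$$\|\ell-A^*E\theta\|\le8\sqrt\lambda\,\|\ell\|_*,\qquad E\|A^*(\theta-E\theta)\|^2\le\frac{225\kappa^2\Lambda}{m'}\|\ell\|_*^2,\qquad E|\theta|^2\le25\Lambda\|\ell\|_*^2 .$$

*Proof.* Put $G=A^*\hat A+\lambda$ and $\eta=1/(m'\lambda)$, so that $\eta\kappa^2\Lambda\le1/16$. On $\mathcal E(\Lambda)$,
$$\langle g,Gg\rangle\ge\tfrac12\|g\|_A^2,\qquad\|Gg\|\le2\kappa\sqrt\Lambda\,\|g\|_A .$$
Hence $G$ is invertible, and $g^\circ=G^{-1}\ell$ satisfies $\|g^\circ\|_A\le2\|\ell\|_*$. Expanding the square also gives
$$\|(1-\eta G)g\|^2\le\|g\|^2-\tfrac34\eta\|g\|_A^2. \tag{7}$$

Let $d_i=g_i-g^\circ$. Then $d_i=(1-\eta G)d_{i-1}-\eta\xi_i$, where
$$\xi_i=\langle\hat Ag_{i-1},b(Z_i)\rangle\psi(X_i)-A^*\hat Ag_{i-1}.$$
The $\xi_i$ are martingale differences. By (4), $E\|\xi_i\|^2\le\kappa^2\Lambda E\|g_{i-1}\|_A^2$. Combining this with (7) and $\|g_{i-1}\|_A^2\le2\|d_{i-1}\|_A^2+2\|g^\circ\|_A^2$,
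$$E\|d_i\|^2\le E\|d_{i-1}\|^2-\tfrac\eta2E\|d_{i-1}\|_A^2+\tfrac\eta8\|g^\circ\|_A^2 .$$
Summing over $i$ gives
$$\frac1{m'}\sum_iE\|d_{i-1}\|_A^2\le2\lambda\|g^\circ\|^2+\tfrac14\|g^\circ\|_A^2\le\tfrac94\|g^\circ\|_A^2 .$$
Therefore
$$\frac1{m'}\sum_iE\|g_{i-1}\|_A^2\le25\|\ell\|_*^2. \tag{8}$$
The third claim follows by Jensen's inequality.

Let $\bar g$ and $\bar\xi$ be the averages of $g_{i-1}$ and $\xi_i$. Summing (2) yields
$$\ell-A^*\theta=\lambda g_{m'}+\lambda\bar g+\bar\xi. \tag{9}$$
We have $Eg_i=g^\circ-(1-\eta G)^ig^\circ$. By (7), $\|Eg_i\|\le2\|g^\circ\|\le4\|\ell\|_*/\sqrt\lambda$, which proves the first claim.

Finally,
$$\lambda(g_i-Eg_i)=-\frac1{m'}\sum_{k\le i}(1-\eta G)^{i-k}\xi_k .$$
By (7), (8) and martingale orthogonality, each of the three terms on the right of (9) has variance at most $25\kappa^2\Lambda\|\ell\|_*^2/m'$. This proves the second claim. ∎

**Lemma 2.** Suppose $\mathcal E(\Lambda)$ holds with $\Lambda\le n\lambda/(32\kappa^2L)$. With conditional probability at least $1-3|\mathcal L|e^{-L}$, every $\mathcal C_\ell$ has length $\lesssim(\kappa+\sigma)\sqrt\lambda\,\|\ell\|_*$.

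*Proof.* Since $m'\ge n/(2L)$, Lemma 1 applies. On each block it gives
$$E\big[\|\ell-A^*\theta\|^2+L|\theta|^2/n\big]\le80\lambda\|\ell\|_*^2 .$$
The blocks are conditionally independent. By Markov's inequality, with probability at least $1-3^{-L}$ some block has the bracketed quantity at most $240\lambda\|\ell\|_*^2$. Condition on the second sample and fix such a block.

Write $q_0=\langle\theta,b\rangle$ and $U=|\theta|\sqrt{n/L}$. Since $|q-q_0|\le q_0^2/U$, clipping costs
$$\|E[q\psi]-A^*\theta\|\le\kappa|\theta|\sqrt{L/n}.$$
Also $|q|\le U$ and $Eq^2\le|\theta|^2$. By Bernstein's inequality, with probability at least $1-2e^{-L}$,
$$\|(E_n-E)[q\psi]\|\lesssim\kappa|\theta|\sqrt{L/n},\qquad E_nq^2\lesssim|\theta|^2 .$$
Substitute these bounds in (3) and take a union bound over $\ell$. ∎

### 3.2 The first sample

Define
$$\tilde\psi=(A^*A+\lambda)^{-1/2}\psi,\qquad\bar A=A(A^*A+\lambda)^{-1/2},\qquad\Xi=\frac1m\sum_ib(Z_i)\otimes\tilde\psi(X_i)-\bar A .$$
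Then $\|\bar A\|\le1$, and
$$\|\bar A^*\Xi\|\le\tfrac12\ \text{ and }\ (1+\|\Xi\|)^2\le\Lambda\quad\Longrightarrow\quad\mathcal E(\Lambda). \tag{10}$$
Put
$$D_2=\|E\,\tilde\psi\otimes\tilde\psi\|=\sup_{\|h\|_A\le1}E[h(X)^2],\qquad D_\infty=\sup_x\|\tilde\psi(x)\|^2=\sup_{\|h\|_A\le1}\|h\|_\infty^2 .$$

**Lemma 3.** Let $W$ be a fixed bounded operator into the space of instrument features. For $y\ge1$, with probability at least $1-e^{-y}$,
$$\|W^*\Xi\|\lesssim\sqrt{\frac{y'V_W}m}+\frac{y'\sqrt{KD_\infty}}m\|W\|,$$
where $y'=y+\log2K$ and
$$V_W=D_\infty\|W\|^2+\min\big\{KD_2\|W\|^2,\ D_\infty\|W\|_{HS}^2,\ MD_2\|W\|_{HS}^2\big\}.$$
The same bound holds in expectation with $y'=\log2K$.

*Proof.* Apply Bernstein's inequality to $S=W^*b(Z)\otimes\tilde\psi(X)$. Its operator and Hilbert–Schmidt norms are at most $\sqrt{KD_\infty}\|W\|$. By (4), $\|ESS^*\|\le D_\infty\|W\|^2$ and $E|W^*b|^2\le\|W\|_{HS}^2$.

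It remains to bound $ES^*S=E[|W^*b|^2\,\tilde\psi\otimes\tilde\psi]$. The three entries of the minimum come, respectively, from $|W^*b|^2\le K\|W\|^2$, from $\|\tilde\psi\|^2\le D_\infty$, and from $P_{XZ}\le MP_X\otimes P_Z$. Integrating the tail gives the bound in expectation. ∎

### 3.3 Proof of Theorem 2

(i) For each interval (3),
$$E_n[qY]-\ell(h_0)=\langle E_n[q\psi]-\ell,h_0\rangle+E_n[q\varepsilon].$$
The first term is at most $\|E_n[q\psi]-\ell\|$ in absolute value. Condition on the first two samples and on the instruments in the third. By Hoeffding's inequality, $|E_n[q\varepsilon]|>\sigma\sqrt{2LE_nq^2/n}$ has probability at most $2e^{-L}$. The total failure probability is at most $2|\mathcal L||\mathcal G|Le^{-L}\le\alpha$, because $L\le e^{L/2}$.

(ii) By (5), $\|h\|_A^2\le\lambda$ implies $h/\sqrt{C_0}\in B_\lambda$. Thus
$$\lambda\|\ell\|_*^2\le C_0\omega_\ell(\lambda)^2,\qquad\lambda D_2\le C_0r^2,\qquad\lambda D_\infty\le\kappa^2\wedge C_0r_\infty^2 .$$
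Also $\|\bar A\|_{HS}^2\le\mathcal N$, since $A^*A\preceq T^*T$.

Apply Lemma 3 with $y=L$, once with $W=\bar A$ and once with $W$ the identity. Using (6), $m\ge n$ and $r\ge\sqrt\lambda$, we obtain
$$\|\bar A^*\Xi\|\lesssim\sqrt{\frac{y'(1+\Gamma)}{m\lambda}}+\frac{y'r\sqrt K}{m\lambda}\lesssim C^{-1/2},\qquad(1+\|\Xi\|)^2\lesssim1+\frac{y'Kr^2}{m\lambda}\lesssim\frac{n\lambda}{CL}.$$
For large $C$, (10) and Lemma 2 give the claim. The failure probability is at most $5|\mathcal L|e^{-L}\le\alpha$.

(iii) Choose $\Delta\in B_{1/n}$ with $\ell(\Delta)\ge\omega_\ell(1/n)/2$. Let $Y\in\{\pm\sigma/2\}$ have $E[Y\mid X,Z]=c\,T\Delta(Z)$. For small $c$ this is a model (1) with $h_0=c\Delta$. Its $\chi^2$ divergence from the null model is at most $4c^2/(n\sigma^2)$ per triple. So the two laws of the data are within total variation $1/10$ when $c$ is small. Under the null model, the interval therefore contains both $0$ and $c\,\ell(\Delta)$ with probability at least $1-2\alpha-1/10$. ∎

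## 4. Upper bounds

The upper and lower bounds are both governed by
$$I(J)=\frac{nJ^{-2s-2a}}{1+J^{2a+\beta}/m}.$$
The numerator is the information about a perturbation of size $J^{-s}$ at frequency $J$ when $T$ is known. The denominator is the cost of searching for its instrument among $J^\beta$ candidates. Direct calculation gives
$$\begin{aligned}I(J)\asymp J&\iff J^{-s}\asymp\text{the rate in Theorem 1(a)},\\ I(J)\asymp1&\iff J^{-2s-2a}\asymp\lambda_{n,m},\\ I(J)\asymp\log n&\iff J^{-2s-2a}\asymp\tilde\lambda.\end{aligned}\tag{11}$$
In each case $\log J\asymp\log n$.

Fix $s'\in(1/2,s)$. Let $H_J$ be the space with norm $\|h\|^2=\sum_j\mu_jh_j^2$, where
$$\mu_j=c\,j^{2s'}\quad(j\le J),\qquad\mu_j=c\,J^{2s}(j/J)^{2s'}\quad(j>J).$$
By (F1), $F$ lies in the unit ball of $H_J$ for a small $c$ independent of $J$. The kernel of $H_J$ is bounded uniformly in $J$, because $s'>1/2$.

Let $b_K=(f_1,\dots,f_K)/\sqrt R$. It satisfies (4), with $K$ replaced by a constant multiple of $K$.

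**Lemma 4.** There is a constant $C_1$ such that the following holds uniformly over $\mathcal P$. Let $I(J)\ge1$, $H=H_J$ and $b=b_K$, with
$$K\in[C_1J^\beta,2C_1J^\beta],\qquad\lambda\in[J^{-2s-2a},2J^{-2s-2a}].$$
Then
$$\|h\|_{-a}\lesssim\|h\|_A,\qquad\|h\|_0^2\lesssim J^{2a}\|h\|_A^2,\qquad D_2\lesssim J^{2a},\qquad D_\infty\lesssim J^{2a+1}. \tag{12}$$
Moreover, for some $\Lambda\lesssim n\lambda/I(J)$, the probability of $\mathcal E(\Lambda)$ tends to one as $J\to\infty$.

*Proof.* **Deterministic bounds.** Let $g=Th$, let $\Pi$ project onto $f_1,\dots,f_K$, and let $\vartheta$ be the coefficient vector of $\Pi g$. By (D1),
$$\sqrt R\,\langle\vartheta,Ah\rangle=E[\Pi g(Z)\,g(Z)]\ge R^{-1}\|\Pi g\|_0^2-R\|\Pi g\|_0\|g-\Pi g\|_0 .$$
With (D2), this gives $\|h\|_{-a}\lesssim|Ah|+\|g-\Pi g\|_0$.

Split $h$ at index $J$. Apply (D3) to the low frequencies and (D2) to the high frequencies to get
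$$\|g-\Pi g\|_0\lesssim K^{-t}J^{s+a}\|h\|_{-a}+J^{-s-a}\|h\| .$$
Since $K^{-t}J^{s+a}\le C_1^{-t}$, the first term can be absorbed when $C_1$ is large. This proves $\|h\|_{-a}\lesssim\|h\|_A$. Consequently,
$$\|h\|_A^2\gtrsim\sum_j(j^{-2a}+\lambda\mu_j)h_j^2\gtrsim J^{-2a}\sum_j\max(1,j/J)^{2s'}h_j^2 .$$
The rest of (12) follows, using $\sum_{j\le N}e_j(x)^2\lesssim N$. Since $|Ah|\lesssim\|h\|_{-a}$, we also have
$$\|\bar A\|_{HS}^2\lesssim\sum_j\min\{1,\ j^{-2a}/(\lambda\mu_j)\}\lesssim J .$$

**The first condition in (10).** The hypothesis $I(J)\ge1$ implies $m\ge J^{2s+2a}$ and $m^2\gtrsim KJ^{2s+4a}$. Hence
$$\frac{J^{2a+1}}m+\frac{KJ^{4a+1}}{m^2}\lesssim J^{1-2s}. \tag{13}$$
Also $M\le R^3$. Lemma 3 gives $E\|\bar A^*\Xi\|\lesssim J^{1/2-s}\log J\to0$.

**The second condition in (10).** Put $Q=1+KJ^{2a}/m\asymp n\lambda/I(J)$. Lemma 3 and (13) give $E\|\Xi\|\lesssim\sqrt Q\log J$. To remove the logarithm, write $\Xi=m^{-1}\sum_i\Xi_i$ with centered i.i.d. terms, and split $\Xi^*\Xi$ into its diagonal and off-diagonal sums.

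The diagonal sum has norm
$$\lesssim\frac Km\Big\|\frac1m\sum_i\tilde\psi(X_i)\otimes\tilde\psi(X_i)\Big\|+\frac1m .$$
The expected Hilbert–Schmidt distance of this empirical operator from its mean is at most $D_\infty/\sqrt m$. This is $o(J^{2a})$, because $s+a>1$. So the diagonal sum is $\lesssim Q$ with probability tending to one.

The off-diagonal sum has expected norm at most $4E\|\Xi'^*\Xi\|$, where $\Xi'$ is an independent copy of $\Xi$. This is the usual decoupling argument: write $\sum_{i\ne j}=4E_S\sum_{i\in S,\,j\notin S}$ for a uniformly random subset $S$, and restore the missing centered terms by Jensen's inequality.

Apply Lemma 3 conditionally with $W=\Xi'$, and use $E\|\Xi'\|_{HS}^2\lesssim KD_\infty/m$. By (13),
$$E\|\Xi'^*\Xi\|\lesssim\log J\,\Big\{\Big(\sqrt{\frac{D_\infty}m}+\frac{\sqrt{KD_\infty}}m\Big)E\|\Xi'\|+\frac{\sqrt{KD_2D_\infty}}m\Big\}\lesssim J^{1/2-s}(\log J)^2\sqrt Q=o(Q).$$
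Thus $\|\Xi\|^2\lesssim Q$ with probability tending to one, and (10) applies. ∎

**Upper bound in Theorem 1(a).** Take $I(J)=J$, with the choices in Lemma 4. Then $\Lambda\lesssim n\lambda/J$, so Lemma 1 applies with a single block of size $m'=m$. Let $\theta_x$ be the output of (2) for $\ell=\psi(x)$, and set
$$\hat h(x)=\langle\theta_x,E_n[b(Z)Y]\rangle .$$
Condition on a first sample in $\mathcal E(\Lambda)$. Then
$$\hat h(x)-h_0(x)=\langle\theta_x,(E_n-E)[bY]\rangle+\langle A^*(\theta_x-E\theta_x),h_0\rangle+\langle A^*E\theta_x-\psi(x),h_0\rangle .$$
By Lemma 1, the first two terms have second moments $\lesssim\Lambda D_\infty/n\lesssim J^{-2s}$.

For the third term, note that (2) is linear in $\ell$. So $\ell\mapsto\langle A^*E\theta-\ell,h_0\rangle$ is linear, and by Lemma 1 it is bounded by $8\sqrt\lambda\|\ell\|_*$. It therefore equals $\ell(h_b)$ for some $h_b\in H$ with $\|h_b\|_A\le8\sqrt\lambda$. The third term is $h_b(x)$, and $\|h_b\|_0^2\lesssim J^{2a}\lambda\lesssim J^{-2s}$ by (12). Markov's inequality and (11) complete the proof.

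This estimator does not use $X$ in the third sample, so it also applies to unpaired two-sample data.

**Upper bound in Theorem 1(b).** Let $\omega$ be the supremum in the statement, and let $\|\cdot\|_F$ be the gauge of $F$. On the span of $F$,
$$|\ell(h)|\le\omega\lambda_{n,m}^{-1/2}\|h\|_{-a}+\omega\|h\|_F .$$
Apply the Hahn–Banach theorem to the functional $(h,h)\mapsto\ell(h)$ on the diagonal of the product space. This gives $\ell=\ell_1+\ell_2$, where $|\ell_1(h)|\le\omega\lambda_{n,m}^{-1/2}\|h\|_{-a}$ and $|\ell_2|\le\omega$ on $F$. Extend $\ell_1$ to $H_J$ with the same bound.

Run the procedure for $\ell_1$ alone, with $\alpha=1/10$ and one list entry, so that $L$ is a constant. Use the choices in Lemma 4, with $I(J)$ a large constant. Then $\lambda\asymp\lambda_{n,m}$. By Lemmas 2 and 4, the interval has length $\lesssim\sqrt\lambda\|\ell_1\|_*\lesssim\omega$. Its midpoint is within a constant times $\omega$ of $\ell(h_0)$, except with probability $\alpha+3e^{-L}+o(1)<1/4$.

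**Proof of Theorem 3 and the upper bound in Theorem 1(c).** By (F1) and $s>1/2$, the functions in $F$ are uniformly Hölder continuous. So there is a grid of size polynomial in $n$ such that moving to the nearest grid point changes any $h\in F$ by at most $1/n$.

Let $\mathcal L$ consist of the functionals
$$\ell_{x,N}(h)=\sum_{j\le N}h_je_j(x),\qquad x\text{ in the grid},\ N\le n.$$
Let $\mathcal G$ consist of the triples $(H_J,b_K,\lambda)$ in which $J$, $K$ and $1/\lambda$ are powers of two not exceeding $mn$. The space now varies across the list. This does not affect Theorem 2(i) or Lemma 2, since every $H_J$ contains $F$ in its unit ball. We have $L\asymp\log n$.

Enlarge the interval for $\ell_{x,N}$ by $1/n$ plus the worst-case truncation error over $F$, and intersect over $N$. Coverage follows from Theorem 2(i). The truncation error is $\lesssim N^{-s}$ for $F_\infty$ and $\lesssim N^{1/2-s}$ for $F_2$.

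Now let $P\in\mathcal P$ and let $n$ be large. Take the largest power of two $J$ for which $I(J)$ exceeds a suitably large multiple of $L$. The list contains an entry as in Lemma 4 with this $J$, and it has $\lambda\asymp\tilde\lambda$. By (12), $\|\ell_{x,N}\|_*\lesssim N^{a+1/2}$. By Lemmas 2 and 4, with probability tending to one the maximal width is
$$\lesssim\min_{N\le n}\big\{\tilde\lambda^{1/2}N^{a+1/2}+\text{truncation error}\big\}+1/n .$$
Optimizing over $N$ gives the stated rates. For Theorem 1(c), use only that one list entry, so that no restriction on $m$ is needed. ∎

## 5. Lower bounds

The idea is to remove the smooth instruments for some directions of $h_0$ and replace them by equally strong instruments carrying $K$ unknown random signs. The following lemma measures how much information survives when a sign is unknown.

**Lemma 5.** Let $\pi_1,\dots,\pi_N$ be probability measures. Let $\varphi_i,\varphi_i'$ be functions bounded by $1/2$ in absolute value, with mean zero and second moment at most $V$ under $\pi_i$. Put $\delta_i=\int(\varphi_i-\varphi_i')^2d\pi_i$ and
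$$P=\frac12\sum_{\zeta=\pm1}\bigotimes_{i=1}^N(1+\zeta\varphi_i)\pi_i,$$
and define $P'$ likewise. Then
$$\mathrm{KL}(P\|P')\lesssim(N-1)V(1+NV)\sum_i\delta_i .$$

*Proof.* Under $P$, the density of observation $i$ given its predecessors is $1+\hat\zeta_i\varphi_i$, where
$$\hat\zeta_i=\tanh\Big(\sum_{j<i}\operatorname{artanh}\varphi_j\Big)$$
is the posterior mean of $\zeta$. Define $\hat\zeta_i'$ likewise. The chain rule and $\mathrm{KL}\le\chi^2$ give
$$\mathrm{KL}(P\|P')\le4\sum_i\big\{\delta_iE_P\hat\zeta_i^2+V\,E_P(\hat\zeta_i-\hat\zeta_i')^2\big\}. \tag{14}$$

Let $D_j=\operatorname{artanh}\varphi_j-\operatorname{artanh}\varphi_j'$. By the mean value theorem,
$$|D_j|\le\tfrac43|\varphi_j-\varphi_j'|,\qquad|D_j-(\varphi_j-\varphi_j')|\le|\varphi_j-\varphi_j'|\,(|\varphi_j|+|\varphi_j'|).$$
Given $\zeta$, the $D_j$ are independent, with $E[D_j^2\mid\zeta]\lesssim\delta_j$. Since $\varphi_j-\varphi_j'$ has $\pi_j$-mean zero, Cauchy–Schwarz gives $|E[D_j\mid\zeta]|\lesssim\sqrt{V\delta_j}$. As $\tanh$ is 1-Lipschitz,
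$$E_P(\hat\zeta_i-\hat\zeta_i')^2\le E_P\Big(\sum_{j<i}D_j\Big)^2\lesssim(1+NV)\sum_{j<i}\delta_j .$$
The same argument with $\varphi_j'=0$ gives $E_P\hat\zeta_i^2\lesssim(1+NV)(i-1)V$. Substitute both bounds in (14). ∎

### 5.1 A base design

Let $J$ be large with $I(J)\ge1$, and put $\tau=J^{-a}$. Fix an $x$-level $\mathcal J$ of size $\asymp J$. Reserve a $z$-level of size $\asymp J^\beta$. In it, choose $K\asymp J^\beta$ wavelets $f_{(1)},\dots,f_{(K)}$ with disjoint supports, which we call *cells*.

In every other nonconstant $z$-level, the number of wavelets of each tensor type is a power of two. Apply a normalized Hadamard matrix to each such group, and list the resulting functions by level as $w_2,w_3,\dots$. They are orthonormal, uniformly bounded, of mean zero, and orthogonal to the reserved level. Each $w_j$ lies in a level whose indices are $\asymp j$.

Define
$$p_0(x,z)=1+c_0\sum_{j\ge2}j^{-a}e_j(x)w_j(z).$$
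A level of size $N$ contributes $O(N^{1/2-a})$ to the sum, and $a>1/2$. So for small $c_0$, $p_0$ is a density with values in $[3/4,5/4]$ and uniform marginals. Its first stage $T_0$ satisfies
$$\|T_0h\|_0\asymp\|h\|_{-a},\qquad\|T_0h\|_t\asymp\|h\|_{t-a},\qquad\|T_0h\|_\infty\lesssim\sum_jj^{-a}|h_j|. \tag{15}$$
In particular, (D1)–(D3) hold.

### 5.2 Hiding the instruments

In this section, inner products are in $L^2$. Suppose we have orthonormal functions $v_1,\dots,v_\nu$ in the span of the level $\mathcal J$, functions $\Delta_1,\dots,\Delta_\nu$, and a number $\rho\asymp J^{-s}$. Write $h_\gamma=\sum_k\gamma_k\Delta_k$ for $\gamma\in\mathbb R^\nu$, and assume:

- **(P1)** $\langle\Delta_k,v_l\rangle=\rho\,\mathbf 1\{k=l\}$.
- **(P2)** $\|h_\gamma\|_{-a}\lesssim\rho\tau|\gamma|$. If $t<s+a$, also $\|h_\gamma\|_{t-a}\lesssim|\gamma|$.
- **(P3)** $\sup_x\sum_k|v_k(x)|\,(\tau+\|T_0\Delta_k\|_\infty/\rho)\to0$ as $J\to\infty$.

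**Lemma 6.** For each $\gamma$ with $|\gamma|\le1$ and $h_\gamma\in F$, there is a random model with structural function $h_\gamma$ that lies in $\mathcal P$ with probability $1-o(1)$. The resulting mixture laws $Q_\gamma$ of the data satisfy
$$\mathrm{KL}(Q_\gamma\|Q_{\gamma'})\lesssim I(J)\,|\gamma-\gamma'|^2$$
whenever $\gamma$ and $\gamma'$ differ in one coordinate.

*Proof.* We take $Y\in\{\pm1\}$, so that $|Y-h_\gamma(X)|\le R$. Densities in $y$ are relative to the uniform law on $\{\pm1\}$. Note that $\rho\sqrt\nu\lesssim J^{1/2-s}\to0$.

**Case $m\tau^2\ge K$.** Here $I(J)\asymp n\rho^2\tau^2$. Use the density $p_0(x,z)\{1+y\,T_0h_\gamma(z)\}$. Since $\|v_k\|_\infty\ge1$, (P3) gives $\|T_0h_\gamma\|_\infty=o(\rho\sqrt\nu)$, so this is a model in $\mathcal P$. The divergence is $\lesssim n\|T_0h_{\gamma-\gamma'}\|_0^2$, and (P2) gives the claim.

**Case $m\tau^2<K$.** Here $I(J)\asymp mn\rho^2\tau^4/K$. Since $m\ge J^{2s+2a}$, we have $K\ge J^{2s}$. Thus $t<s+a$ and $\nu/K\to0$.

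Let $\zeta_{kj}$ be independent uniform signs, and define
$$u_k=K^{-1/2}\sum_{j=1}^K\zeta_{kj}f_{(j)},\qquad p_\zeta(x,z)=p_0(x,z)+\sum_kv_k(x)\Big\{\tau u_k(z)-\frac{T_0\Delta_k(z)}\rho\Big\}.$$
The $u_k$ are uniformly bounded. By (P3), $p_\zeta=p_0+o(1)$ uniformly. The $v_k$ have mean zero, so $p_\zeta$ is a density under which $Z$ is uniform. It satisfies (D1).

Let $c(h)=(\langle h,v_k\rangle)_{k\le\nu}$. The first stage of $p_\zeta$ is
$$T_\zeta h=T_0\big(h-h_{c(h)}/\rho\big)+\tau\sum_kc_k(h)u_k. \tag{16}$$
By (P1), $T_\zeta h_\gamma=\rho\tau\sum_k\gamma_ku_k$, which is uniformly $o(1)$. Therefore
$$p_\zeta(x,z)+y\,\rho\tau\sum_k\gamma_ku_k(z) \tag{17}$$
is the density of a model (1) with $h_0=h_\gamma$.

*Conditions (D2) and (D3).* Since $\nu/K\to0$, with probability $1-o(1)$ all singular values of the matrix $K^{-1/2}(\zeta_{kj})$ lie in $[1/2,2]$ [26, Theorem 4.6.1]. On that event, $\|\sum_kc_ku_k\|_0\asymp|c|$ for all $c$.

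The two terms of (16) are orthogonal, so $\tau|c(h)|\lesssim\|T_\zeta h\|_0$. By (15) and (P2),
$$\|(T_\zeta-T_0)h\|_0\lesssim\tau|c(h)|\lesssim\|h\|_{-a}.$$
Together these give $\|T_\zeta h\|_0\lesssim\|h\|_{-a}$ and $\|T_0h\|_0\lesssim\|T_\zeta h\|_0$, which is (D2). For (D3), use $|c(h)|\lesssim J^{-s}\|h\|_s$ and $\tau K^t\asymp J^s$:
$$\|T_\zeta h\|_t\lesssim\|h\|_s+(\rho^{-1}+\tau K^t)\,|c(h)|\lesssim\|h\|_s .$$

*The divergence.* Suppose $\gamma$ and $\gamma'$ differ in coordinate $k$. Condition on all the $Z_i$ and on the signs $\zeta_{lj}$ with $l\ne k$. Their joint law does not depend on $\gamma$, so the expected conditional divergence is an upper bound. Different cells are now independent, and observations outside the cells contribute nothing.

A triple with $Z_i$ in cell $j$ has conditional density $(1+\zeta_{kj}\varphi_i)\pi_i$. Here $\pi_i$ is (17) at $z=Z_i$ with $u_k$ set to zero, and
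$$\varphi_i(x,y)=\frac{K^{-1/2}f_{(j)}(Z_i)\,\tau\,\{v_k(x)+\rho\gamma_ky\}}{\pi_i(x,y)} .$$
For a pair $(X,Z)$, drop the terms involving $y$. The probability density $\pi_i$ is at least $1/2$ and does not depend on $\gamma_k$. By (P3), $|\varphi_i|\le1/2$. Thus Lemma 5 applies with $V\lesssim\tau^2$. We have $\delta_i\lesssim\rho^2\tau^2|\gamma-\gamma'|^2$ for triples and $\delta_i=0$ for pairs.

Let cell $j$ contain $N_j$ observations, of which $n_j$ are triples. Given that a particular triple falls in the cell, $N_j-1$ is binomial with mean $\lesssim m/K$. Hence
$$E\big[n_j(N_j-1)(1+N_j\tau^2)\big]\lesssim\frac nK\cdot\frac mK\Big(1+\tau^2+\frac{m\tau^2}K\Big)\lesssim\frac{mn}{K^2}.$$
Summing over the $K$ cells bounds the divergence by a constant times $mn\rho^2\tau^4|\gamma-\gamma'|^2/K$. ∎

### 5.3 Proof of the lower bounds in Theorem 1

Let $c_*>0$ be a small constant. In each case we show that every estimator makes an error of the stated order with probability at least $1/3$ under a mixture of the $Q_\gamma$. The random models lie in $\mathcal P$ with probability $1-o(1)$. So some member of $\mathcal P$ has error probability above $1/4$.

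**(a)** Take $I(J)=J$ and $\rho=J^{-s}$. Let the $v_k$ be the wavelets of the level $\mathcal J$, and let $\Delta_k=\rho v_k$. Conditions (P1) and (P2) are immediate, and the quantity in (P3) is $O(J^{1/2-a})$.

Draw $\gamma$ uniformly from $\{\pm c_*/\sqrt\nu\}^\nu$. By (F2), $h_\gamma\in F$. By Lemma 6, neighboring vertices have divergence $\lesssim c_*^2$, and so total variation at most $1/10$.

By Assouad's argument, any estimator of the signs of $\gamma$ makes at least $0.45\nu$ errors on average. It therefore makes at least $\nu/10$ errors with probability above $1/3$. Apply this to the signs of $\langle\hat h,v_k\rangle$. Each error adds at least $c_*^2\rho^2/\nu$ to the squared loss, so the loss is $\gtrsim J^{-s}$. Now use (11).

**(b)** Take $I(J)=1$, and let $\omega$ be the supremum in the statement. Choose $\Delta_0\in F$ with $\|\Delta_0\|_{-a}^2\le\lambda_{n,m}$ and $\ell(\Delta_0)\ge\omega/2$.

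Let $\nu=1$ and $v_1=\pm|\mathcal J|^{-1/2}\sum_{j\in\mathcal J}e_j$, with the sign chosen so that $\ell(v_1)\ge0$. This function is uniformly bounded. By (F2), $\rho_0v_1\in F$ for some $\rho_0\asymp J^{-s}$. By (F1), there is a constant $c_1\in(0,1/2]$ with $c_1|\langle\Delta_0,v_1\rangle|\le\rho_0/4$. Set
$$\Delta_1=c_1\Delta_0+\tfrac12\rho_0v_1\in F,\qquad\rho=\langle\Delta_1,v_1\rangle\asymp J^{-s}.$$
Then $\ell(\Delta_1)\ge c_1\omega/2$. Condition (P2) follows from (11) and (F1). By (15), (F1) and Cauchy–Schwarz,
$$\|T_0\Delta_1\|_\infty\lesssim\sqrt J\,\|\Delta_1\|_{-a}+J^{1/2-a}J^{-s}\lesssim\rho J^{1/2-a},$$
which gives (P3).

By Lemma 6, $Q_{c_*}$ and $Q_{-c_*}$ are within total variation $1/10$. Their values of $\ell(h_0)$ differ by at least $c_*c_1\omega$. Le Cam's two-point argument proves the bound, with constants independent of $\ell$.

**(c)** Take $I(J)=\log n$ and $\rho=J^{-s}$.

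For $F_2$, use the family from (a), restricted to $\nu\asymp J$ wavelets with disjoint supports. The $\Delta_k$ are separated in sup norm by $\gtrsim J^{1/2-s}$.

For $F_\infty$, define $J_0$ by $J_0^{s+a+1/2}=J^{s+a}$, so that $J^{2/3}\le J_0=o(J)$. Let $\nu=\lfloor J^\delta\rfloor$ with $0<\delta<\min(1/2,\,a-1/2)$. Take $v_1,\dots,v_\nu$ to be uniformly bounded Hadamard combinations of the wavelets in $\mathcal J$. Take wavelets $e_{j_1},\dots,e_{j_\nu}$ with disjoint supports from a level of size $\asymp J_0$, and set
$$\Delta_k=\rho v_k+J_0^{-s-1/2}e_{j_k}.$$
Condition (P1) holds because the two levels differ, and (P2) holds by the choice of $J_0$. By (15), the quantity in (P3) is $O(\nu J^{1/2-a})\to0$. The $\Delta_k$ are separated in sup norm by $\gtrsim J_0^{-s}$, since $\rho=o(J_0^{-s})$.

In both cases $c_*\Delta_k\in F$ and $\log\nu\asymp\log n$. Let $\gamma$ range over $c_*$ times the coordinate vectors. Lemma 6 gives $\mathrm{KL}(Q_\gamma\|Q_0)\lesssim c_*^2\log n$. By Fano's inequality, for small $c_*$ every test among these $\nu$ hypotheses errs with probability at least $1/2$. By (11), the two separations are the rates in Theorem 1(c). ∎

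## 6. Scope

The bands require known bounds on the norm of $h_0$ and on the noise. Their coverage is conservative, whereas the bootstrap sets of [16] aim at nearly exact coverage under strong instruments. We adapt to $a$ and $t$, but not to $s$.

Theorem 1 concerns bounded joint densities and polynomial ill-posedness. Theorem 2 also covers singular, severely ill-posed and unidentified designs. For those designs our lower bound is Theorem 2(iii), and we do not claim that the first-stage terms in (6) are sharp.
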